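\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\btimes}{\mathbin{\hat{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipB}[2]{\langle #1,#2\rangle_{\BB}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Ind}{Ind}
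\DeclareMathOperator{\id}{id}

\title[Rieffel and Vaes induction]{A short proof that Rieffel and Vaes induction agree for bornological quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L67, 46L08, 20G42}
\keywords{Induction, bornological quantum groups, locally compact quantum groups, Hilbert modules, Fell absorption}

\begin{document}

\begin{abstract}
Rivet attached an explicit induction module to an amenable closed quantum subgroup $\BB$ of a bornological quantum group $\GG$, and proved that it implements the induction functor of Vaes. We give a short proof of this theorem. The isomorphism is obtained by slicing the operators which occur in Vaes' definition, and the identities it has to satisfy all come from one lemma about $\GG$ alone. The argument also shows that the inner product is positive in the universal $C^*$-algebra of $\BB$, so amenability is not needed.
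\end{abstract}

\maketitle

\section{Introduction}

For a closed subgroup $B$ of a locally compact group $G$, Rieffel \cite{Rieffel} expressed Mackey's induction \cite{Mackey} as the tensor product with a Hilbert $C^*_u(B)$-module. This module is a completion of $C_c(G)$. The inner product of $f$ and $g$ is the restriction of $f^**g$ to $B$, corrected by a ratio of modular functions.

For locally compact quantum groups there are constructions of induced representations by Kustermans \cite{KusInd} and by Vaes \cite{Vaes}, both less explicit. Kalantar, Kasprzak, Skalski and So{\l}tan \cite{KKSS} identified them with Rieffel's construction when the subgroup is open. For closed subgroups, Rivet \cite{Rivet} observed that Rieffel's formula makes sense for the bornological quantum groups of Voigt \cite{Voigt}. It gives a module $\sE(\GG)$, and the main theorem of \cite{Rivet} states that
\[
 \sE(\GG)\otimes_{C^*_u(\BB)}\sV\;\cong\;\Ind\sV
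\]
for every representation of $\BB$ on a Hilbert module $\sV$, where $\Ind$ is Vaes' functor.

The obstacle is that Vaes defines $\Ind\sV$ only implicitly, through three actions on $L^2(\GG)\otimes\Ind\sV$. Rivet puts the same kind of structure on $L^2(\GG)\otimes\sE(\GG)\otimes_{C^*_u(\BB)}\sV$. He then defines a map between the two spaces on smooth vectors, and checks by separate computations that it is isometric and respects each action. For this, $\sE(\GG)$ and its left $C^*_u(\GG)$-action must be available beforehand, and $\BB$ is assumed amenable in order to get positivity of the inner product.

We start from the other end. Vaes' definition supplies operators from $\sV\otimes L^2(\GG)$ to $\Ind\sV\otimes L^2(\GG)$. Slicing off $L^2(\GG)$ gives an operator $j(f):\sV\to\Ind\sV$ for each $f$ in the convolution algebra, and the isomorphism is $f\otimes v\mapsto j(f)v$. The identities required all follow from Lemma \ref{lm:fell}, in which the subgroup does not appear. We need no smooth vectors and no second correspondence. Positivity of the inner product and boundedness of the left action come out of the argument. In particular the theorem holds for non-amenable $\BB$, as Rivet expected.

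Several ingredients are borrowed. The map $E$ and the operators $\rho_f$ below are Rivet's, and the Galois map used in Lemma \ref{lm:fell} also underlies his unitary. We define $\rho_f$ as the operator attached to a bounded vector in the sense of Connes \cite{Connes}, which replaces the modular computations of \cite{Rivet} by a one-line identity. Lemma \ref{lm:fell} is a form of Fell's absorption principle \cite{Fell}. No result of \cite{Rivet} is used in the proofs.

As in \cite{Rivet}, we assume that $\GG$ and $\BB$ satisfy the standing hypotheses of \cite{RY}, under which they give rise to locally compact quantum groups. We do not need the further hypothesis of \cite{Rivet} on the restriction of $\delta_\GG$ to $\BB$. The proof of the theorem is complete at the end of Section \ref{sec:link}. Section \ref{sec:conv} is a complement, which shows that a difference of conventions between \cite{Rivet} and \cite{Vaes} does not affect the result.

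\section{Bornological quantum groups}\label{sec:bqg}

We refer to \cite{Voigt,RY} for the definitions. Let $\sA=\sA(\GG)$ be a bornological quantum group, with involution $a\mapsto\bar a$, coproduct $\Delta(a)=a_{(1)}\otimes a_{(2)}$, antipode $S$, left Haar integral $\phi$ and modular element $\delta_\GG$. Its modular automorphism $\sigma$ satisfies $\phi(ab)=\phi(b\sigma(a))$. The convolution algebra $\sD(\GG)$ is the space $\sA$ with the operations
\[
 f*g=\phi(S^{-1}(g_{(1)})f)\,g_{(2)},\qquad f^*=\overline{S(f)}\,\delta_\GG ,
\]
so that $f^**g=\phi(\bar fg_{(1)})\,g_{(2)}$. Juxtaposition always denotes the product of $\sA$. Inner products are linear in the second variable.

Bounded bilinear maps on $\sA\times\sA$ extend uniquely to bounded linear maps on $\sA\btimes\sA$. Moreover $\sA$ is essential, that is, $\sA\btimes_\sA\sA\cong\sA$. Hence a bounded bilinear map $\beta$ into a Banach space which is \emph{balanced}, $\beta(ba,f)=\beta(b,af)$, has the form $\beta(a,f)=j(af)$ for a unique bounded linear map $j$. For algebraic quantum groups, all tensor products $\btimes$ are algebraic and all linear maps on $\sA$ are bounded.

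\medskip
\paragraph{\textbf{The operator algebras.}}
Let $H=L^2(\GG)$, with GNS map $\Lambda:\sA\to H$. Let $M=L^\infty(\GG)$, let $\hat M$ be the dual von Neumann algebra, and let $W\in M\mathbin{\bar\otimes}\hat M$ be the multiplicative unitary. We write $J,\hat J$ for the modular conjugations and $R,\hat R$ for the unitary antipodes. We use the following facts from the general theory, see \cite[Sections 2 and 3]{RY} and \cite[Section 2]{KV}.
\begin{itemize}
\item The inverse Galois map
\begin{equation}\label{eq:W}
 \sW(f\otimes\xi)=S^{-1}(\xi_{(1)})f\otimes\xi_{(2)}
\end{equation}
is a bornological automorphism of $\sA\btimes\sA$, and $W(\Lambda\otimes\Lambda)=(\Lambda\otimes\Lambda)\sW$.
\item The regular representation $\lambda(f)\Lambda(g)=\Lambda(f*g)$ of $\sD(\GG)$ is faithful, and its image is $\sigma$-weakly dense in $\hat M$. The GNS map of the dual left Haar weight sends $\lambda(f)$ to $\Lambda(f)$. Thus, by Tomita's theory,
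\begin{equation}\label{eq:tomita}
 \hat J\lambda(x)\hat J\Lambda(f)=\lambda(f)\hat J\Lambda(x),\qquad x,f\in\sD(\GG).
\end{equation}
\item The map $R$ preserves $\sA$, the powers of $\delta_\GG$ are multipliers of $\sA$, and
\begin{equation}\label{eq:kappa}
 \hat J\Lambda(a)=\Lambda(\kappa(a)),\qquad\text{where }\kappa(a)=R(\bar a)\,\delta_\GG^{1/2}.
\end{equation}
In particular $\kappa^2=\id$.
\end{itemize}

\paragraph{\textbf{Normal functionals.}}
For $\xi,\eta\in\sA$ put
\[
 \omega_{\xi,\eta}=\ip{\Lambda(\xi)}{\,\cdot\,\Lambda(\eta)}\in\hat M_*,\qquad
 c(\xi,\eta)=S^{-1}(\eta_{(1)})\,\phi(\bar\xi\eta_{(2)})\in\sA .
\]
By \eqref{eq:W} we have $(\id\otimes\omega_{\xi,\eta})(W)=c(\xi,\eta)$.

\begin{lm}\label{lm:functionals}
\leavevmode
\begin{enumerate}
\item Each $\phi(\,\cdot\,f)$ extends to an element of $M_*$, and this defines a bounded map $\sA\to M_*$.
\item For each $a\in\sA$ there is a unique $\omega_a\in\hat M_*$ with $(\id\otimes\omega_a)(W)=a$, and $a\mapsto\omega_a$ is bounded. In particular $\omega_{c(\xi,\eta)}=\omega_{\xi,\eta}$.
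\item A bounded linear map from $\sA$ to a Banach space is determined by its values on the elements $c(\xi,\eta)$.
\end{enumerate}
\end{lm}

\begin{proof}
The functional $\ip{\Lambda(\overline{\sigma^{-1}(b)})}{\,\cdot\,\Lambda(a)}\in M_*$ extends $\phi(\,\cdot\,ab)$. It is therefore a bounded balanced function of $(a,b)$, which gives (1).

The map $\bar\xi\otimes\eta\mapsto c(\xi,\eta)$ is a Galois isomorphism followed by $S^{-1}\btimes\phi$, so it has a bounded linear section $\sA\to\sA\btimes\sA$. This gives (3). Composing the section with $\bar\xi\otimes\eta\mapsto\omega_{\xi,\eta}$ gives $\omega_a$. It is unique because the second leg of $W$ is dense in $\hat M$.
\end{proof}

We have $\lambda(f)=(\phi(\,\cdot\,f)\otimes\id)(W)$, and the same slice of the universal corepresentation embeds $\sD(\GG)$ as a dense $*$-subalgebra of $C^*_u(\GG)$. By (1), both maps are bounded. For $x\in\hat M$ put $d(x)=W(x\otimes1)W^*$, which is the opposite of the dual coproduct. The pentagon equation reads $(\id\otimes d)(W)=W_{12}W_{13}$. Taking slices, we get
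\begin{equation}\label{eq:slices}
 \omega_a(\lambda(f))=\phi(af),\qquad
 (\omega_b\otimes\omega_a)\circ d=\omega_{ba},\qquad
 (\id\otimes\omega_a)\,d(\lambda(f))=\lambda(af).
\end{equation}

\section{Closed quantum subgroups}

Let $\BB$ be a closed quantum subgroup of $\GG$, given by a surjective morphism $\pi:\sA(\GG)\to\sA(\BB)$ of bornological quantum groups. We write $K=L^2(\BB)$, and $\hat N$ for the dual von Neumann algebra of $\BB$. The symbols $\Lambda,\lambda,\hat J,R,\kappa,\omega_a$ serve for both quantum groups.

The dual morphism $\hat\pi$ maps $\sD(\BB)$ to the multipliers of $\sD(\GG)$, by
\[
 \hat\pi(h)*\eta=\phi_\BB\big(\pi(S^{-1}(\eta_{(1)}))h\big)\,\eta_{(2)} .
\]
It extends to a faithful normal unital $*$-homomorphism $\hat\pi:\hat N\to\hat M$, so $\BB$ is closed in the sense of Vaes. This is assumed in \cite{Rivet} and proved in \cite[Section 4]{RY}. We have
\begin{equation}\label{eq:dual}
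 \omega_a\circ\hat\pi=\omega_{\pi(a)},\qquad a\in\sA .
\end{equation}
Indeed, for $a=c(\xi,\eta)$ this is the formula for $\hat\pi$, and Lemma \ref{lm:functionals}(3) gives the general case. Morphisms of locally compact quantum groups commute with the unitary antipodes \cite{KusUniv}, so $\hat\pi\hat R=\hat R\hat\pi$. Since $\omega_{R(a)}=\omega_a\circ\hat R$, it follows from \eqref{eq:dual} that $\pi R=R\pi$.

Rivet's generalized conditional expectation is the bounded map
\[
 E:\sD(\GG)\to\sD(\BB),\qquad E(f)=\pi(f)\gamma,\qquad \gamma=\pi(\delta_\GG^{-1/2})\,\delta_\BB^{1/2}.
\]
It satisfies
\begin{equation}\label{eq:E}
 E(af)=\pi(a)E(f),\qquad\qquad E=\kappa\circ\pi\circ\kappa .
\end{equation}
The first identity is clear. The second holds because $E(\kappa(a))=\pi(R(\bar a))\,\delta_\BB^{1/2}=\kappa(\pi(a))$.

\section{The induction module}

For $f,g\in\sD(\GG)$ put
\[
 \ipB fg=E(f^**g)\in\sD(\BB).
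\]
Let $\hat\pi'(y)=\hat J\hat\pi(\hat Jy\hat J)\hat J\in\hat M'$ for $y\in\hat N'$. Vaes' imprimitivity bimodule is
\[
 \sI=\{u\in B(K,H)\mid uy=\hat\pi'(y)u\text{ for all }y\in\hat N'\}.
\]
It is an $\hat M$-$\hat N$-bimodule, and $u^*u'\in\hat N$ for all $u,u'\in\sI$.

\begin{prop}\label{prop:rho}
For $f\in\sD(\GG)$, the formula
\begin{equation}\label{eq:rho}
 \rho_f\,\hat J\Lambda(h)=\hat J\hat\pi(\lambda(h))\hat J\,\Lambda(f),\qquad h\in\sD(\BB),
\end{equation}
defines an element $\rho_f$ of $\sI$, and $\Lambda(f)$ lies in the closure of its range. The map $f\mapsto\rho_f$ is linear and bounded, and
\begin{equation}\label{eq:rhoprop}
 \rho_f^*\Lambda(g)=\Lambda(\ipB fg),\qquad
 \rho_f^*\rho_g=\lambda(\ipB fg),\qquad
 \lambda(f)\rho_g=\rho_{f*g}.
\end{equation}
\end{prop}

\begin{proof}
Write $\zeta_h=\hat J\Lambda(h)$ and $h'=\hat J\lambda(h)\hat J$, so that $\rho_f\zeta_h=\hat\pi'(h')\Lambda(f)$. Since $k'\zeta_h=\zeta_{k*h}$, we have $\rho_fk'=\hat\pi'(k')\rho_f$ on the dense subspace of vectors $\zeta_h$.

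Let $b=\kappa(f^**g)$. For $y=\lambda(x)$ with $x\in\sD(\GG)$, equations \eqref{eq:tomita} and \eqref{eq:kappa} give
\[
 \ip{\hat Jy\hat J\Lambda(f)}{\Lambda(g)}=\ip{\hat J\Lambda(x)}{\Lambda(f^**g)}=\ip{\Lambda(b)}{\Lambda(x)}=\omega_{\bar b}(y).
\]
By normality, the two ends agree for all $y\in\hat M$. Take $y=\hat\pi(\lambda(h))$ and put $e=\ipB fg$. By \eqref{eq:E} we have $e=\kappa(\pi(b))$, so \eqref{eq:dual} gives
\[
 \ip{\rho_f\zeta_h}{\Lambda(g)}=\ip{\Lambda(\pi(b))}{\Lambda(h)}=\ip{\zeta_h}{\Lambda(e)} .
\]
From this and \eqref{eq:tomita} for $\BB$,
\[
 \ip{\rho_f\zeta_h}{\rho_g\zeta_k}=\ip{\rho_f\,k'^*\zeta_h}{\Lambda(g)}=\ip{\zeta_h}{k'\Lambda(e)}=\ip{\zeta_h}{\lambda(e)\zeta_k}.
\]
Thus $\rho_f$ is bounded, with $\|\rho_f\|^2=\|\lambda(\ipB ff)\|$, and the first two identities of \eqref{eq:rhoprop} hold. The third holds because $\lambda(f)$ commutes with $\hat\pi'(h')$. Finally, the elements $h'$ are $\sigma$-weakly dense in $\hat N'$, and $\hat\pi'$ is normal and unital. So $\rho_f\in\sI$, and $\Lambda(f)$ is in the closure of the range of $\rho_f$.
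\end{proof}

\begin{cor}\label{cor:module}
The form $\ipB{\cdot}{\cdot}$ is hermitian, and $\ipB ff=0$ only if $f=0$. There is a unique right action of $\sD(\BB)$ on $\sD(\GG)$ such that $\ipB f{g\cdot h}=\ipB fg*h$, namely $g\cdot h=g*\hat\pi(h\,\sigma_\BB(\bar\gamma))$.
\end{cor}

\begin{proof}
The first sentence follows from Proposition \ref{prop:rho}, since $\lambda$ and $\Lambda$ are injective. With $g\cdot h$ as stated,
\[
 \phi(\bar f\,(g\cdot h))=\phi(\bar f_{(1)}g)\,\phi_\BB\big(\bar\gamma\,\pi(\bar f_{(2)})h\big)
 =\phi_\BB\big(\overline{\ipB gf}\,h\big)=\ip{\rho_g^*\Lambda(f)}{\Lambda(h)} .
\]
So $\Lambda(g\cdot h)=\rho_g\Lambda(h)$, and applying $\rho_f^*$ gives $\ipB f{g\cdot h}=\ipB fg*h$. As the form is definite, this identity determines $g\cdot h$ and implies $(g\cdot h)\cdot k=g\cdot(h*k)$.
\end{proof}

Under the hypotheses of \cite{Rivet} one has $\sigma_\BB(\bar\gamma)=\gamma$, and this is the action used there. If $\BB$ is amenable, \eqref{eq:rhoprop} already shows that $\ipB ff\geq0$ in $C^*_u(\BB)$. In general, positivity will follow from Proposition \ref{prop:j}, whose proof does not use the next definition.

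\begin{defin}
The induction module $\sE(\GG)$ is the completion of $\sD(\GG)$ to a Hilbert $C^*_u(\BB)$-module for the inner product $\ipB{\cdot}{\cdot}$.
\end{defin}

See \cite{Lance} for completions and tensor products of Hilbert modules.

\section{Comparison with Vaes' induction}\label{sec:link}

Let $\sV$ be a Hilbert module over any $C^*$-algebra, and let $\theta:C^*_u(\BB)\to\sL(\sV)$ be a nondegenerate representation, with corepresentation $X$. We first recall the definition of $\Ind\sV$ from \cite[Sections 3 and 4]{Vaes}, see also \cite[Section 2.5]{KKSS}.

\begin{rmk}\label{rmk:conv}
We follow the convention of \cite[Section 5]{Rivet}, where Vaes' construction is run with the opposite coproduct on $\hat M$. Thus $M$ and $W$ take the places of Vaes' $M'$ and $\hat V=(J\otimes J)W(J\otimes J)$. The other convention is treated in Section \ref{sec:conv}. We write the tensor factor $H$ on the right.
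\end{rmk}

Put $W_\pi=(\id\otimes\hat\pi)(W_\BB)$. By \cite[Lemma 4.5]{Vaes} there is a unital $*$-homomorphism $\tilde\theta:\hat N\to\sL(\sV\otimes H)$ with $(\id\otimes\tilde\theta)(W_\BB)=X_{12}(W_\pi)_{13}$. It is \emph{strict}, meaning strong$^*$ continuous on bounded sets. In the same way, a representation $\Theta$ of $C^*_u(\GG)$ gives a homomorphism $\tilde\Theta$ on $\hat M$. Slicing the defining relations and using \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:tilde}
 (\id\otimes\omega_a)\,\tilde\theta(\lambda(h))=\theta(\pi(a)h),\qquad
 (\id\otimes\omega_a)\,\tilde\Theta(\lambda(f))=\Theta(af).
\end{equation}
Here and below we only slice operators which commute with $1\otimes\hat M'$. For these, $\id\otimes\omega$ is well defined for $\omega\in\hat M_*$ and has norm at most $\|\omega\|$.

The bimodule $\sI$ carries the coaction $\alpha(u)=W(u\otimes1)W_\pi^*\in\sI\mathbin{\bar\otimes}\hat M$. The Hilbert module $\sI\otimes_{\tilde\theta}(\sV\otimes H)$ then has an action of $\hat M$ through $\sI$, an action of $\hat M'$ through $H$, and the product coaction $u\otimes z\mapsto\alpha(u)\otimes W_{23}(z\otimes1)$. By definition, the induced representation $\Theta:C^*_u(\GG)\to\sL(\Ind\sV)$ is the one for which there is a unitary
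\[
 \sI\otimes_{\tilde\theta}(\sV\otimes H)\;\cong\;\Ind\sV\otimes H
\]
carrying these three structures to $\tilde\Theta$, to $x'\mapsto1\otimes x'$ and to $z\mapsto W_{23}(z\otimes1)$. It exists and is unique up to equivalence by \cite[Proposition 3.7]{Vaes}.

For $u\in\sI$, let $t(u)\in\sL(\sV\otimes H,\Ind\sV\otimes H)$ be the operator $z\mapsto u\otimes z$. In these terms, the definition says the following.
\begin{itemize}
\item[(V1)] $t(u)^*t(u')=\tilde\theta(u^*u')$, and the ranges of the $t(u)$ span a dense subspace.
\item[(V2)] $t(xuy)=\tilde\Theta(x)\,t(u)\,\tilde\theta(y)$ for $x\in\hat M$ and $y\in\hat N$.
\item[(V3)] $t(u)$ commutes with $1\otimes\hat M'$.
\item[(V4)] $t\big((\id\otimes\omega)\alpha(u)\big)=(\id\otimes\id\otimes\omega)\big(W_{23}(t(u)\otimes1)W_{23}^*\big)$ for $\omega\in\hat M_*$.
\end{itemize}

\begin{prop}\label{prop:j}
There is a linear map $j:\sD(\GG)\to\sL(\sV,\Ind\sV)$ such that
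\[
 j(f)^*j(g)=\theta(\ipB fg),\qquad\Theta(f)j(g)=j(f*g),
\]
and such that the vectors $j(f)v$ span a dense subspace of $\Ind\sV$.
\end{prop}

The proof rests on a lemma which allows us to add or remove the factor $H$ in identities of this kind. For $\xi\in\sA$, write $\ket\xi$ for the operator $v\mapsto v\otimes\Lambda(\xi)$ on any Hilbert module. Let $\sX,\sY$ be Hilbert modules over the same $C^*$-algebra, and let $\mu:\sD(\GG)\to\sL(\sX,\sY)$ be a bounded linear map. The formula $\mu[f\otimes\xi]=\ket\xi\mu(f)$ extends to a bounded linear map $F\mapsto\mu[F]$ on $\sA\btimes\sA$. We put
\[
 \mu^\sharp(f,\xi)=\mu[\sW(f\otimes\xi)]\in\sL(\sX,\sY\otimes H).
\]
By \eqref{eq:W} we have $\ket\eta^*\mu^\sharp(f,\xi)=\mu(c(\eta,\xi)f)$. So if $s\in\sL(\sX\otimes H,\sY\otimes H)$ commutes with $1\otimes\hat M'$, then Lemma \ref{lm:functionals} gives
\begin{equation}\label{eq:recognize}
 s\ket\xi=\mu^\sharp(f,\xi)\ \text{ for all }\xi
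 \quad\Longleftrightarrow\quad
 (\id\otimes\omega_a)(s)=\mu(af)\ \text{ for all }a .
\end{equation}

\begin{lm}\label{lm:fell}
Let $\mu_i:\sD(\GG)\to\sL(\sX_i,\sY)$, $i=1,2$, and $\nu:\sD(\GG)\to\sL(\sX_2,\sX_1)$ be bounded linear maps. The following are equivalent:
\begin{itemize}
\item[(a)] $\mu_1(f)^*\mu_2(g)=\nu(f^**g)$ for all $f,g$;
\item[(b)] $\mu_1^\sharp(f,\xi)^*\mu_2^\sharp(g,\eta)=\nu\big(c(\xi,\eta)(f^**g)\big)$ for all $f,g,\xi,\eta$.
\end{itemize}
\end{lm}

\begin{proof}
Define a bounded $\sD(\GG)$-valued sesquilinear form on $\sA\btimes\sA$ by
\[
 \{f\otimes\xi,g\otimes\eta\}=\phi(\bar\xi\eta)\,f^**g .
\]
Evaluating on elementary tensors shows that (a) is equivalent to
\begin{equation}\label{eq:forms}
 \mu_1[F]^*\mu_2[G]=\nu(\{F,G\})\qquad\text{for all }F,G\in\sA\btimes\sA .
\end{equation}
As $\sW$ is an automorphism, it is enough to test \eqref{eq:forms} on $F=\sW(f\otimes\xi)$ and $G=\sW(g\otimes\eta)$. This test is (b), provided that $\{F,G\}=c(\xi,\eta)(f^**g)$ for such $F$ and $G$.

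To check this last equality, take $\mu_1=\mu_2=\nu=\lambda$, for which (a) and hence \eqref{eq:forms} hold. By \eqref{eq:slices} and \eqref{eq:recognize} we have $\lambda^\sharp(f,\xi)=d(\lambda(f))\ket\xi$. Since $d$ is a $*$-homomorphism,
\[
 \lambda(\{F,G\})=\ket\xi^*\,d(\lambda(f^**g))\,\ket\eta=\lambda\big(c(\xi,\eta)(f^**g)\big),
\]
and $\lambda$ is injective.
\end{proof}

\begin{lm}\label{lm:cov}
We have $(\id\otimes\omega_a)\,\alpha(\rho_f)=\rho_{af}$ for all $a,f\in\sA$.
\end{lm}

\begin{proof}
Regard vectors as operators defined on $\CC$. The first identity of \eqref{eq:rhoprop} is then condition (a) for $(\mu_1,\mu_2,\nu)=(\rho,\Lambda,\Lambda\circ E)$. Put $c=c(\xi,\eta)$. Condition (b), followed by \eqref{eq:E} and \eqref{eq:dual}, gives
\begin{align*}
 \rho^\sharp(f,\xi)^*\,W(\Lambda(g)\otimes\Lambda(\eta))
 &=\Lambda\big(E(c\,(f^**g))\big)=\pi(c)\,\rho_f^*\Lambda(g)\\
 &=\ket\xi^*\,W_\pi(\rho_f^*\otimes1)(\Lambda(g)\otimes\Lambda(\eta)).
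\end{align*}
Hence $\rho^\sharp(f,\xi)=W(\rho_f\otimes1)W_\pi^*\ket\xi=\alpha(\rho_f)\ket\xi$. Now apply \eqref{eq:recognize}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:j}]
By (V3), the formula $\beta(a,f)=(\id\otimes\omega_a)\,t(\rho_f)$ defines a bounded bilinear map $\sA\times\sA\to\sL(\sV,\Ind\sV)$. Lemma \ref{lm:cov}, (V4) and \eqref{eq:slices} show that it is balanced:
\[
 \beta(b,af)=(\id\otimes\omega_b\otimes\omega_a)\big(W_{23}(t(\rho_f)\otimes1)W_{23}^*\big)=\beta(ba,f).
\]
So $\beta(a,f)=j(af)$ for a bounded linear map $j$. By \eqref{eq:recognize} and \eqref{eq:tilde},
\[
 j^\sharp(f,\xi)=t(\rho_f)\ket\xi,\qquad\Theta^\sharp(f,\xi)=\tilde\Theta(\lambda(f))\ket\xi .
\]
Put $c=c(\xi,\eta)$. Using (V1), (V2) and \eqref{eq:rhoprop}, and then \eqref{eq:tilde} and \eqref{eq:E}, we find
\begin{align*}
 j^\sharp(f,\xi)^*j^\sharp(g,\eta)&=(\id\otimes\omega_c)\,\tilde\theta\big(\lambda(E(f^**g))\big)=\theta\big(E(c\,(f^**g))\big),\\
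 \Theta^\sharp(f,\xi)^*j^\sharp(g,\eta)&=(\id\otimes\omega_c)\,t(\rho_{f^**g})=j(c\,(f^**g)).
\end{align*}
These are condition (b) of Lemma \ref{lm:fell} for $(j,j,\theta\circ E)$ and for $(\Theta,j,j)$. Condition (a) gives the two required identities.

It remains to prove density. Let $\sY$ be the closed span of the vectors $j(f)v$. Then $\sY\otimes H$ contains every $j^\sharp(f,\xi)v$. It therefore contains the range of $t(\rho_f)$ and, by (V2), that of $t(\rho_fy)$ for every $y\in\hat N$. The operators $\rho_fy\rho_g^*$ span a $*$-algebra on $H$, which is nondegenerate by Proposition \ref{prop:rho}. By Kaplansky's theorem, it contains a net of self-adjoint contractions $e_i$ converging strongly to $1$. For $u\in\sI$, each $e_iu$ is a finite sum of operators $\rho_fy$. As $\tilde\theta$ is strict,
\[
 \|t(u)z-t(e_iu)z\|^2=\big\|\ip{z}{\tilde\theta(u^*(1-e_i)^2u)z}\big\|\longrightarrow0,\qquad z\in\sV\otimes H .
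\]
So $\sY\otimes H$ contains the range of every $t(u)$, and (V1) gives $\sY=\Ind\sV$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\BB$ be a closed quantum subgroup of $\GG$, amenable or not. The form $\ipB{\cdot}{\cdot}$ is positive in $C^*_u(\BB)$, and left convolution extends to a nondegenerate representation of $C^*_u(\GG)$ on $\sE(\GG)$. For every nondegenerate representation of $C^*_u(\BB)$ on a Hilbert module $\sV$, the map $f\otimes v\mapsto j(f)v$ extends to a unitary equivalence of representations of $C^*_u(\GG)$,
\[
 \sE(\GG)\otimes_{C^*_u(\BB)}\sV\;\cong\;\Ind\sV .
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:j} for $\sV=C^*_u(\BB)$ and $\theta=\id$ gives $\ipB ff=j(f)^*j(f)\geq0$. With Corollary \ref{cor:module}, this shows that $\sE(\GG)$ is well defined.

For any $\sV$, the same proposition says that $f\otimes v\mapsto j(f)v$ preserves inner products, has dense range, and carries left convolution by $g$ to $\Theta(g)$. For $\sV=C^*_u(\BB)$ we get a unitary $\sE(\GG)\cong\Ind C^*_u(\BB)$, and transporting $\Theta$ gives the representation of $C^*_u(\GG)$ on $\sE(\GG)$. For general $\sV$, the unitary intertwines the actions of $\sD(\GG)$, and hence those of $C^*_u(\GG)$.
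\end{proof}

\section{The other convention}\label{sec:conv}

Write $\Ind^\circ$ for the induction functor with the conventions of \cite{Vaes} unchanged, that is, with $\hat V$ in place of $W$ (see Remark \ref{rmk:conv}).

\begin{cor}
The representations $\sE(\GG)\otimes_{C^*_u(\BB)}\sV$ and $\Ind^\circ\sV$ are also unitarily equivalent.
\end{cor}

\begin{proof}
Let $\GG^\circ$ and $\BB^\circ$ be obtained by reversing the products of $\sA(\GG)$ and $\sA(\BB)$. Through $a\mapsto\bar a$, they are the complex conjugates of $\GG$ and $\BB$. So they satisfy our hypotheses, and their operators are obtained from those of $\GG$ and $\BB$ by conjugating with $J$ and $J_\BB$.

This conjugation turns $W$ into $\hat V$, and it multiplies $\hat J$ by a scalar of modulus one \cite[Section 2]{KV}. Since $JxJ=\hat R(x^*)$ for $x\in\hat M$, it preserves $\hat M$, $\hat N$, $\hat\pi$, $\lambda(\sD(\GG))$ and $\lambda(\sD(\BB))$, and it flips the dual coproducts. Thus the convolution algebras and their universal completions are unchanged, and the functor of Section \ref{sec:link} for $(\GG^\circ,\BB^\circ)$ is $\Ind^\circ$.

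By \eqref{eq:kappa} for the dual quantum groups, the GNS maps of the convolution algebras become $f\mapsto\Lambda(f*\delta_{\hat\GG}^{1/2})$ and $h\mapsto\Lambda(h*\delta_{\hat\BB}^{1/2})$. Up to a fixed scalar of modulus one, the operators \eqref{eq:rho} for $(\GG^\circ,\BB^\circ)$ are therefore given by
\[
 \rho^\circ_f\,\hat J\Lambda(h*\delta_{\hat\BB}^{1/2})=\hat J\hat\pi(\lambda(h))\hat J\,\Lambda(f*\delta_{\hat\GG}^{1/2}).
\]
Replacing $h$ by $h*\delta_{\hat\BB}^{-1/2}$ and comparing with \eqref{eq:rho}, we get $\rho_f^\circ=\rho_{Df}$, where
\[
 Df=\kappa\Big(\hat\pi(\delta_{\hat\BB}^{-1/2})*\kappa\big(f*\delta_{\hat\GG}^{1/2}\big)\Big).
\]
The map $D$ is a linear bijection of $\sD(\GG)$. By \eqref{eq:rhoprop} for both pairs, and injectivity of $\rho$ and $\lambda$, it commutes with left convolution and satisfies $\ip fg_{\BB^\circ}=\ipB{Df}{Dg}$. So $D$ extends to a unitary isomorphism of bimodules $\sE(\GG^\circ)\cong\sE(\GG)$. Now apply Theorem \ref{thm:main} to $(\GG^\circ,\BB^\circ)$.
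\end{proof}

\end{document}
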